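# The price of the simplifying assumption: Vine copula approximations and the treewidth of graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simplified vine copulas are fitted to high-dimensional data although the simplifying assumption rarely holds. We study the smallest Kullback–Leibler divergence from a $d$-dimensional copula that they can attain when both the vine structure and the pair-copulas are unrestricted. For graphical models with bounded degree we obtain an exact criterion: the error per variable vanishes for all models with uniformly Lipschitz log-densities if and only if the treewidth is $o(d)$. On any graph of treewidth less than $w$, the error is $O(w\log^2(24d/w))$. If the degree is bounded and the treewidth is proportional to $d$, then every smooth pairwise model with weak positive interactions is at total variation distance at least $1-e^{-\gamma d}$ from every simplified vine copula. An example is a Gaussian graphical model truncated to a cube. We also construct smooth, weakly dependent copulas for which no simplified vine copula captures more than an arbitrarily small fraction of the dependence. The lower bounds rest on a version of the simplifying assumption for three large blocks of variables, which we show to be present in every regular vine.

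## 1 Introduction

A simplified vine copula (SVC) assembles a $d$-dimensional copula from $d(d-1)/2$ bivariate copulas (Joe, 1996; Bedford and Cooke, 2002; Aas et al., 2009). It represents a distribution exactly if the conditional copulas along the vine do not depend on their conditioning variables. This simplifying assumption holds for the Gaussian, Student-t and Clayton copulas, but fails for most other common models (Hobæk Haff et al., 2010; Stöber et al., 2013). In practice an SVC is therefore an approximation, and one would like to know how good it can be.

Spanhel and Kurz (2015) identified the limit of stepwise estimators, the partial vine copula (PVC). They showed that the PVC need not minimize the Kullback–Leibler divergence (KLD), and described the global minimizer as intractable. Answering questions of Nagler and Czado (2016), Mroz et al. (2021) proved that simplified copulas are dense in the uniform metric but, in dimension three, nowhere dense in total variation and in the KLD. They also showed that the uniform error of the PVC can be at least $1/8$ in any dimension. Nagler (2024) surveys the subject. A separate literature asks which conditional independence patterns can be encoded by a vine (Kovács and Szántai, 2016; Müller and Czado, 2018; Zhu and Kurowicka, 2022). These results do not tell us how the error of the *best* SVC grows with the dimension. In particular, they leave open that a good vine structure and sufficiently flexible pair-copulas always make the error per variable negligible.

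We settle this question, and for graphical models with bounded degree we determine when the error per variable is negligible. The deciding quantity is the treewidth of the graph. If it is $o(d)$, then the best SVC has error $o(d)$, even when the simplifying assumption is violated throughout the graph. If it is proportional to $d$, then all SVCs have an error proportional to $d$, and this happens for every model in a natural class with pairwise interactions only. With interactions of higher order, the best SVC can be almost as poor as the independence copula.

Section 2 recalls vines and graphical models. Section 3 constructs approximations for graphs with small treewidth. Section 4 derives a property shared by all SVCs, from which Section 5 obtains the lower bounds and the criterion. Section 6 concludes, and the appendix contains the proofs.

Throughout, $d\ge3$ and $[d]=\{1,\dots,d\}$. We write $\mathcal C_d$ for the copulas with almost everywhere positive density, and $C^\perp$ for the independence copula. Distributions are denoted by capital letters, their densities by lower-case letters, and $c_T$ is the margin of $c$ on $T\subset[d]$. The KLD is $\mathrm{KL}(C\|Q)=\int c\log(c/q)$. We also use $D_{1/2}(C,Q)=-2\log\int\sqrt{cq}$. Jensen's inequality and $\min(c,q)\le\sqrt{cq}$ give
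$$
D_{1/2}(C,Q)\le\min\{\mathrm{KL}(C\|Q),\mathrm{KL}(Q\|C)\},\qquad \mathrm{TV}(C,Q)\ge 1-e^{-D_{1/2}(C,Q)/2}. \tag{1}
$$
The Euclidean norm is $\|\cdot\|$.

## 2 Simplified vine copulas, graphical models, and treewidth

**Definition 1 (Regular vine – Bedford and Cooke, 2002).** A regular vine on $[d]$ is a sequence of trees $\mathcal T_1,\dots,\mathcal T_{d-1}$. The vertex set of $\mathcal T_1$ is $[d]$. The vertices of $\mathcal T_{j+1}$ are the edges of $\mathcal T_j$, and two of them may be joined only if they share an endpoint. The complete union of an edge is the set of variables from which it is built. We call singletons and complete unions *clusters*.

We use the following standard facts (Kurowicka and Cooke, 2006, Chapter 4). An edge with complete union $N$ joins the clusters $N\setminus\{a\}$ and $N\setminus\{b\}$, for two *conditioned variables* $a,b$. Every pair $\{a,b\}$ is conditioned in exactly one edge, whose complete union we denote by $N(a,b)$. The edges from which a cluster $N$ is built form a regular vine on $N$. Consequently,
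$$
\text{every cluster that contains } a \text{ and } b \text{ contains } N(a,b). \tag{2}
$$
We may thus identify edges with their clusters. If $|N(a,b)|\ge3$, then $a$ is also conditioned in $N(a,b)\setminus\{b\}$. Otherwise (2) would place this cluster inside $N(a,b)\setminus\{a\}$.

**Definition 2 (Simplified vine copula – Joe, 1996; Aas et al., 2009).** Given a regular vine and pair-copulas $Q_{ab}\in\mathcal C_2$, the SVC $Q$ has density
$$
q(u)=\prod_{a<b}q_{ab}(u_{a|D},u_{b|D}),\qquad D=N(a,b)\setminus\{a,b\}.
$$
Here $u_{a|\emptyset}=u_a$, while $u_{a|D\cup\{b\}}$ and $u_{b|D\cup\{a\}}$ are the values of $\partial_2Q_{ab}$ and $\partial_1Q_{ab}$ at $(u_{a|D},u_{b|D})$. Let $\mathcal S_d$ be the set of all SVCs on all regular vines. The *error of the best SVC* is
$$
\mathcal E(C)=\inf_{Q\in\mathcal S_d}\mathrm{KL}(C\|Q).
$$

Under $Q$, the quantity $u_{a|D}$ is the conditional distribution function of $U_a$ given $U_D$. The margin on a cluster $N$ is the product of the factors with $a,b\in N$.

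**Definition 3 (Graphical model, treewidth, expander).** Let $G$ be a graph on $[d]$.

(i) A copula is *Markov* with respect to $G$ if its density is a product of positive functions, each depending only on the variables of a clique.

(ii) The *treewidth* $\mathrm{tw}(G)$ is the least $k$ such that $G$ is a subgraph of a chordal graph whose cliques have at most $k+1$ vertices.

(iii) A graph with $n$ vertices is an *$\alpha$-expander* if every set $Y$ of at most $n/2$ vertices has at least $\alpha|Y|$ neighbors outside $Y$.

We need two results about treewidth.

- **(G1)** Every subgraph of $G$, with $n$ vertices say, has a set of at most $\mathrm{tw}(G)+1$ vertices whose removal leaves components of size at most $n/2$ (Robertson and Seymour, 1986).
- **(G2)** If $b_\alpha(G)$ is the largest number of vertices of a subgraph that is an $\alpha$-expander, then $\mathrm{tw}(G)\le2b_\alpha(G)+2\alpha d$ (Böttcher et al., 2010).

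Trees have treewidth one and planar graphs have treewidth $O(\sqrt d)$. Random regular graphs of fixed degree at least three are expanders with high probability (Bollobás, 1988), and their treewidth is proportional to $d$.

## 3 Approximations for graphs with small treewidth

In a rooted forest, let $\mathrm{an}(j)$ be the set of ancestors of $j$. The *height* is the largest number of vertices on a path from a root to a leaf. The *$m$-grid* is the partition of $[0,1]^d$ into $m^d$ equal cubes.

**Proposition 1 (Forest factorizations).** Consider a rooted forest on $\{3,\dots,d\}$ of height $H$ and an integer $m\ge2$. Let $P$ have a positive density that is constant on the cells of the $m$-grid and satisfies
$$
p(u)=\prod_{j=3}^d p(u_j\mid u_{\mathrm{an}(j)}).
$$
Then every $C\in\mathcal C_d$ satisfies $\mathcal E(C)\le \mathrm{KL}(C\|P)+3H\log(8m)$.

The conditional densities in Proposition 1 are arbitrary, and the additional term does not depend on their number. The construction sacrifices the first two variables. Their pair-copula has a small density $\delta$ outside a thin set, which confines $u_{1|2}$ to very short intervals. Later pair-copulas shift these intervals so as to record the grid cells of the ancestors, much as in arithmetic coding. Each pair-copula can then read the record and supply the correct conditional density. All branches of the forest share the same $u_{1|2}$, so the factor $\delta$ is paid only once.

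**Theorem 1 (Upper bound).** Let $C\in\mathcal C_d$ be Markov with respect to $G$, and let $\log c$ be $L$-Lipschitz in each coordinate. With $w=\mathrm{tw}(G)+1$,
$$
\mathcal E(C)\le 5w\log^2(24d/w)+3Lw .
$$

For fixed $L$, the error is $O(\sqrt d\log^2d)$ on planar graphs, and it is $o(d)$ whenever the treewidth is $o(d)$. No assumption on the degree of $G$ is needed.

**Example 1.** Let $C$ be the product of $d/3$ independent trivariate FGM copulas with density $1+\theta\prod_{i=1}^3(1-2u_i)$, where $0<|\theta|<1$. All pairs of variables are independent. By induction over the trees, the PVC on every vine is $C^\perp$, so its KLD is proportional to $d$. However, Proposition 1 with $H=3$ and $m=d$, and with $P$ chosen as in the proof of Theorem 1, gives $\mathcal E(C)=O(\log d)$.

The example shows that local violations of the simplifying assumption do not add up. A lower bound of order $d$ therefore cannot be obtained by repeating a three-dimensional counterexample.

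## 4 The simplifying assumption for blocks of variables

**Definition 4 (Split and its transform).** A *split* is a partition $(A,S,B)$ of $[d]$, together with an ordering of $A$ and an ordering of $B$. For $j\in A$, let $T_j$ consist of $S$ and the predecessors of $j$ in $A$. Define $T_j$ for $j\in B$ in the same way. For a distribution $P$ on $[0,1]^d$ with positive density, set
$$
\Psi^P_j(u)=P(U_j\le u_j\mid U_{T_j}=u_{T_j})\quad(j\in A\cup B),\qquad \Psi^P_j(u)=u_j\quad(j\in S).
$$

Thus $\Psi^P$ applies the Rosenblatt transform given $U_S$ separately to $U_A$ and to $U_B$. Under $P$, each transformed block is uniform and independent of $U_S$. Their joint conditional law is a conditional version of the linkage of Li et al. (1996), and in general it varies with $U_S$. For an SVC there is always a balanced split for which it does not.

**Lemma 1 (Every SVC has a balanced simplified split).** Let $Q\in\mathcal S_d$, $X\subset[d]$ and $1\le k\le|X|-3$. There is a split such that

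(i) $|S\cap X|=k$, and both $|A\cap X|$ and $|B\cap X|$ are at least $(|X|-k)/3$;

(ii) under $Q$, the vector $\Psi^Q_{A\cup B}(U)$ is independent of $U_S$.

In a D-vine, $S$ is an interval and $A,B$ are the variables on its two sides. The point of Lemma 1 is that no vine structure avoids such a split. The next lemma allows us to use it without any regularity of the pair-copulas. We write $I_R$ for mutual information under $R$.

**Lemma 2 (Stability).** Let $R$ and $P$ have positive densities on $[0,1]^d$.

(i) For every split, $\mathbb E_R\|\Psi^R(U)-\Psi^P(U)\|^2\le\mathrm{KL}(R\|P)$.

(ii) For a split as in Lemma 1, $I_R(\Psi^Q_{A\cup B}(U);U_S)\le\mathrm{KL}(R\|Q)$.

Part (i) is the coordinatewise transportation argument of Marton (1996) and Talagrand (1996).

## 5 Limits of simplified vine copula approximations

### 5.1 Pairwise models

**Definition 5 (Weak positive pairwise interactions).** Let $G$ have edge set $E$ and maximum degree at most $\Delta$, and let $0<\kappa\le1/(4\Delta)$. The class $\mathcal P(G,\Delta,\kappa)$ consists of the copulas with density
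$$
c(u)=\exp\Big(\sum_{ij\in E}\psi_{ij}(u_i,u_j)\Big),\qquad \psi_{ij}\in C^2([0,1]^2),\qquad \kappa\le\partial_1\partial_2\psi_{ij}\le\frac1{4\Delta}.
$$

The lower bound says that every edge carries positive dependence. The upper bound is a weak dependence condition in the spirit of Dobrushin (1970).

**Example 2 (Truncated Gaussian graphical model).** For $0<\theta\le1/(30\Delta)$, consider the density on $[0,1]^d$ proportional to
$$
\exp\Big(-\tfrac12\sum_i x_i^2+\theta\sum_{ij\in E}x_ix_j\Big).
$$
Its logarithm is $1$-Lipschitz in each coordinate, so its marginal densities $f_i$ lie in $[1/e,e]$. The mixed derivative of the log copula density on an edge is $\theta/(f_if_j)$. Hence the copula belongs to $\mathcal P(G,\Delta,\theta/8)$. Without the truncation, the copula is Gaussian and is an SVC on every vine.

**Theorem 2 (Lower bound).** For all $\Delta$, $\kappa$ and $\alpha\in(0,1]$ there is $\gamma>0$ with the following property. If $G$ has maximum degree at most $\Delta$ and contains an $\alpha$-expander with $n\ge10/\alpha$ vertices, then
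$$
D_{1/2}(C,Q)\ge\gamma n\qquad\text{for all } C\in\mathcal P(G,\Delta,\kappa)\text{ and all } Q\in\mathcal S_d .
$$

The reason is as follows. In a suitable split, expansion forces many edges between $A$ and $B$ to lie close to $S$. A change of a nearby variable in $S$ moves the conditional quantiles in the interior of the unit interval, but cannot move its endpoints. This changes the dependence between the two transformed blocks, which Lemma 1 forbids for an SVC. The untruncated Gaussian model escapes the argument because its conditional distributions are translates of each other.

An expander on about $w$ vertices, together with isolated vertices, shows that Theorem 1 is sharp up to the logarithmic factor for large $w$. Combining the two theorems gives our main result.

**Theorem 3 (Treewidth criterion).** Fix $\Delta$ and $\kappa$. Let $G_d$ be graphs on $[d]$ with maximum degree at most $\Delta$, and let $C_d\in\mathcal P(G_d,\Delta,\kappa)$ be arbitrary. The following are equivalent as $d\to\infty$.

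(i) $\mathrm{tw}(G_d)=o(d)$.

(ii) For every $L$, we have $\mathcal E(C)=o(d)$ uniformly over the copulas $C$ that are Markov with respect to $G_d$ and whose log-density is $L$-Lipschitz in each coordinate.

(iii) $\mathcal E(C_d)=o(d)$.

(iv) $\inf_{Q\in\mathcal S_d}D_{1/2}(C_d,Q)=o(d)$.

Moreover, for each $\tau\in(0,1)$ there are $\gamma>0$ and $d_0$ such that $d\ge d_0$ and $\mathrm{tw}(G_d)\ge\tau d$ imply
$$
\mathrm{KL}(C_d\|Q)\ge\gamma d\quad\text{and}\quad\mathrm{TV}(C_d,Q)\ge1-e^{-\gamma d}\qquad\text{for all }Q\in\mathcal S_d .
$$

By Example 2, the class in Definition 5 is nonempty for every graph when $\kappa\le1/(240\Delta)$. Hence (i) and (ii) are equivalent for every sequence of graphs with bounded degree. The equivalence with (iii) shows that the failure is not confined to specially constructed models. On a random cubic graph, for instance, a single observation distinguishes the copula of Example 2 from any given SVC with exponentially small error probability.

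### 5.2 Comparison with the independence copula

Theorem 2 leaves room for an SVC to capture most of the total dependence $\mathrm{KL}(C\|C^\perp)$. With interactions of higher order, even this can fail.

**Theorem 4 (Almost no gain over independence).** For every $\eta\in(0,1)$ there are $\Delta$, $\gamma>0$ and $d_0$ such that, for each $d\ge d_0$, some $C\in\mathcal C_d$ has the following properties.

(i) The density of $C$ is a trigonometric polynomial, and $C$ is Markov with respect to a graph of maximum degree at most $\Delta$.

(ii) Every conditional density of one variable given any of the others lies in $[1-\eta,1+\eta]$.

(iii) $\mathrm{KL}(C\|C^\perp)\ge\gamma d$ and $\mathcal E(C)\ge(1-\eta)\,\mathrm{KL}(C\|C^\perp)$.

Since $C^\perp$ is an SVC, the factor $1-\eta$ cannot be replaced by a number larger than one.

The proofs of Theorems 2 and 4 do not use that $Q$ has uniform margins. The same bounds hold for every positive density on $[0,1]^d$ whose copula is an SVC. Deliberately misspecifying the margins therefore does not help.

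## 6 Conclusion

For smooth graphical models with bounded degree, the simplifying assumption can always be made harmless per variable exactly when the treewidth is sublinear. Below this threshold the best SVC can be far better than the PVC. At linear treewidth, no choice of structure, pair-copulas or estimation method avoids a linear error, even for weak pairwise interactions.

The approximations in Section 3 use very irregular pair-copulas, so Theorem 1 concerns the model class and not a practical estimator. The constant in Theorem 2 is small and has not been optimized. We do not know whether the logarithmic factor in Theorem 1 can be reduced, or whether Theorem 2 holds for every strongly dependent positive pairwise model.

## Appendix

### A.1 Proof of Proposition 1

*The vine.* Extend the forest to a tree with root $1$, by making $2$ the only child of $1$ and the roots of the forest the children of $2$. We construct a regular vine in which every path from a vertex to one of its ancestors is a cluster.

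Add the vertices one at a time, parents first. Suppose that a suitable vine on a set $V$ has been built and that $j$ is next. The upward paths starting at the parent of $j$ form a chain of clusters. Extend it to a chain of clusters $D_1\subset\dots\subset D_{|V|}=V$ with $|D_i|=i$, and put $D_0=\emptyset$. For each $i$, attach the new leaf $D_{i-1}\cup\{j\}$ to the vertex $D_i$ of the $i$-th tree. For $i\ge2$ these two vertices share the endpoint $D_{i-1}$. We thus obtain a regular vine on $V\cup\{j\}$ in which all the sets $D_i\cup\{j\}$ are clusters, as required.

For $j\ge3$, it follows that $N(1,j)=\{1,2,j\}\cup\mathrm{an}(j)$, where $\mathrm{an}(j)$ still refers to the forest. Give the independence copula to every pair that does not contain $1$. Then
$$
q(u)=q_{12}(u_1,u_2)\prod_{j=3}^dq_{1j}\big(u_{1|\{2\}\cup\mathrm{an}(j)},u_j\big).
$$

*The pair-copulas $Q_{1j}$ for $j\ge3$.* Put
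$$
\beta=\frac1{8m},\qquad\lambda=\beta^{H+1},\qquad\delta=\lambda m^{-H},\qquad \rho(a)=\sum_{i=1}^{t}\Big(a_i-\frac{m+1}2\Big)\beta^i\quad(a\in[m]^t,\ 0\le t\le H).
$$
Then $|\rho(a)|\le1/15$, and the values at distinct strings of equal length differ by more than $\beta^H/2$.

Let $\chi(y)=\min(1,2-4|y|)$ on $[-1/2,1/2]$. Let $\zeta$ be the odd continuous function that equals $y$ on $[0,\lambda]$, decreases with slope $-1/m$ to zero at $(m+1)\lambda$, and vanishes thereafter. Since $(m+1)\lambda\le\beta^H/4$, the functions $\zeta(\cdot-\rho(a))$, for strings $a$ of a given length, have disjoint supports inside $(-1/4,1/4)$.

Suppose that $j$ has $t-1$ ancestors. Let $r_j(x|a)\in(0,m]$ be the value of $p(u_j|u_{\mathrm{an}(j)})$ when $u_j$ lies in cell $x$ and the ancestors, listed from the root, lie in the cells $a\in[m]^{t-1}$. Its average over $x\in[m]$ is one. Define
$$
\phi_j(y|x)=y+\Big(x-\frac{m+1}2\Big)\beta^t\chi(y)+\sum_{a\in[m]^{t-1}}\big(r_j(x|a)-1\big)\zeta(y-\rho(a)).
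$$
This function fixes $\pm1/2$, and its average over $x$ is $y$. Its derivative is at least $\min\{1/m,\min r_j\}>0$. Furthermore,
$$
\phi_j(y|x)=\rho(a,x)+r_j(x|a)\,(y-\rho(a))\qquad\text{if }|y-\rho(a)|<\lambda. \tag{3}
$$

Fix an integer $K\ge3$. For $v\in[0,1]$, write $Kv=n+y$ with $n$ an integer and $y\in[-1/2,1/2)$. Set $q_{1j}(v,u)=\phi_j'(y|\lceil mu\rceil)$ if $1\le n\le K-1$, and $q_{1j}(v,u)=1$ otherwise. The properties just listed show that this is a copula density. For $1\le n\le K-1$,
$$
K\,\partial_2Q_{1j}(v,u)=n+\phi_j(y|\lceil mu\rceil). \tag{4}
$$

*The pair-copula $Q_{12}$.* Let $J$ be the set on which $\lceil K(Ku_1-\lfloor Ku_1\rfloor)\rceil=\lceil Ku_2\rceil$, and put $q_{12}=\delta+(1-\delta)K\mathbf 1_J$. This is a copula density. Call $u$ *regular* if $(u_1,u_2)\notin J$ and $1/K<u_1<1-1/K$. The remaining points have Lebesgue measure at most $3/K$.

For fixed $u_2$, the section of $J$ consists of one interval of length $K^{-2}$ in each interval $[i/K,(i+1)/K]$. At a regular point, let $n$ of these lie below $u_1$. Then $1\le n\le K-1$, $|Ku_1-n|\le1$, and
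$$
Ku_{1|2}=n+\delta(Ku_1-n).
$$

By (3), (4) and induction along the forest, $Ku_{1|\{2\}\cup\mathrm{an}(j)}$ is within $\delta m^{t-1}<\lambda$ of $n+\rho(a)$, where $a\in[m]^{t-1}$ lists the cells of the ancestors of $j$. The factor belonging to $j$ therefore equals $p(u_j|u_{\mathrm{an}(j)})$. Hence $q=\delta p$ at almost every regular point.

Everywhere, $p/q$ is bounded above by a constant that does not depend on $K$. Letting $K\to\infty$ gives $\mathcal E(C)\le\mathrm{KL}(C\|P)+\log(1/\delta)$. Finally, $\log(1/\delta)\le3H\log(8m)$. ∎

### A.2 Proof of Theorem 1

We use the standard construction of an elimination forest (Bodlaender et al., 1995). Delete the vertices $1$ and $2$. In each component, arrange a separator from (G1) as a path, and attach the remaining components recursively below it. After $\lceil\log_2(d/w)\rceil$ rounds, each component has at most $w$ vertices and can itself be arranged as a path. The resulting forest has height $H\le w\log_2(4d/w)$, and every clique of the reduced graph lies on a path from a root to a leaf.

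Take $m=\lceil2d/w\rceil\le3d/w$. Obtain $u^*$ from $u$ by replacing $u_1,u_2$ by $1/2$ and every other coordinate by the midpoint of its cell. Let $p(u)$ be proportional to $c(u^*)$. This density is a product of functions of the sets $\{j\}\cup\mathrm{an}(j)$. Integrating from the leaves upwards gives the factorization required in Proposition 1.

We have $|\log c(u)-\log c(u^*)|\le L(1+d/(2m))$, and the same bound holds for the logarithm of the normalizing constant. Thus
$$
\mathrm{KL}(C\|P)\le L(2+d/m)\le3Lw .
$$
Since $3H\log(8m)\le5w\log^2(24d/w)$, Proposition 1 completes the proof. ∎

### A.3 Proof of Lemma 1

*Step 1: the forest outside a cluster.* Let $S$ be a cluster and $j\notin S$. Let $N_j$ be a minimal cluster containing $S\cup\{j\}$. By minimality, its conditioned variables lie in $S\cup\{j\}$. By (2), they do not both lie in $S$. Hence $N_j=N(\sigma(j),j)$ for some $\sigma(j)\in S$.

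By (2), every cluster containing $S\cup\{j\}$ contains $N_j$. Also, every cluster $N(a,j)\supset S$ with $a\in S$ equals $N_j$.

If the cluster $N_j\setminus\{j\}$ differs from $S$, its conditioned variables are $\sigma(j)$ and some $i\notin S$, so it equals $N_i$. Call $i$ the parent of $j$. This defines a rooted forest on $[d]\setminus S$ with
$$
N_j=S\cup\{j\}\cup\mathrm{an}(j).
$$
We call its components *branches*. The map $\sigma$ is constant on each branch. If $|S|\ge2$, its values are conditioned variables of $S$.

Call distinct $i,j\notin S$ *unrelated* if neither is an ancestor of the other. In that case $N(i,j)\supset S$. Indeed, a minimal cluster containing $S\cup\{i,j\}$ has its conditioned pair in this set. The pair cannot lie in $S$. If it had exactly one member in $S$, the cluster would be $N_i$ or $N_j$, and neither contains both $i$ and $j$. So the pair is $\{i,j\}$.

*Step 2: independence.* Put $v_j=u_{j|N_j\setminus\{j\}}$ for $j\notin S$. Suppose that $D\supset S$ and that $j\notin D$ is conditioned in the cluster $D\cup\{j\}$. We claim that $u_{j|D}$ is a function of $v$ alone.

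Let $i$ be the other conditioned variable. If $i\in S$, then $u_{j|D}=v_j$. Otherwise $u_{j|D}$ is computed from $u_{j|D\setminus\{i\}}$ and $u_{i|D\setminus\{i\}}$, and the claim follows by induction on $|D|$.

Grouping the factors in Definition 2 gives
$$
q(u)=q_S(u_S)\prod_{j\notin S}q(u_j\mid u_{N_j\setminus\{j\}})\prod_{\{i,j\}\text{ unrelated}}q_{ij}(u_{i|D},u_{j|D}).
$$
For fixed $u_S$, the first product is the Jacobian of the triangular bijection $u_{[d]\setminus S}\mapsto v$. The second product is a function of $v$ alone. Hence the corresponding random vector $V$ is independent of $U_S$ under $Q$.

Now distribute whole branches between $A$ and $B$ in any way, and order both sets with ancestors first. Let $j\in A$. Given $U_S$, the earlier $U_i$ in $A$ are in bijection with the earlier $V_i$ in $A$, and given these, $V_j$ is a strictly increasing function of $U_j$. Therefore $\Psi_j^Q(U)$ is the conditional distribution function of $V_j$ given $U_S$ and the earlier $V_i$ in $A$, evaluated at $V_j$. By independence, it is a function of $V$ alone. The same holds for $j\in B$, which proves (ii).

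*Step 3: balance.* Start with $S=[d]$ and remove one conditioned variable at a time. We maintain the property that each branch contains at most $(|X\setminus S|+1)/2$ elements of $X$.

Let $S=N(a,b)$, labeled so that the branches with $\sigma=b$ together contain at most $|X\setminus S|/2$ elements of $X$. Pass to $S'=S\setminus\{a\}$, and mark the new objects with primes. Then $a$ is a root of the new forest.

- If $\sigma(j)=b$, then $N'_j=N_j$, so $j$ lies in the branch of $a$.
- If $\sigma(j)=a$, then $N_j'\subset N_j\setminus\{a\}$, so the new ancestors of $j$ are among its old ancestors.

The branch of $a$ thus contains at most $|X\setminus S|/2+\mathbf 1_{\{a\in X\}}\le(|X\setminus S'|+1)/2$ elements of $X$. Every other new branch is contained in an old one. The property is preserved.

Stop when $|S\cap X|=k$, and let $y=|X|-k\ge3$. If some branch contains at least $y/3$ elements of $X$, take it as $A$. The other branches then contain at least $(y-1)/2\ge y/3$ elements. Otherwise add branches to $A$ until it first contains at least $y/3$ elements of $X$, at which point it contains fewer than $2y/3$. This proves (i). ∎

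### A.4 Proof of Lemma 2

By Pinsker's inequality, $(\Psi_j^R(u)-\Psi_j^P(u))^2$ is at most half the KLD between the two conditional laws of $U_j$ given $u_{T_j}$. By the chain rule, the expected sum over $j\in A$ is at most $\mathrm{KL}(R\|P)/2$. The same holds for $B$, which gives (i).

The mutual information of a pair is the smallest KLD from its law to a product measure. The law of $(\Psi^Q_{A\cup B}(U),U_S)$ under $Q$ is a product measure, so (ii) follows from the data processing inequality. ∎

### A.5 Auxiliary results for pairwise models

In this subsection $C\in\mathcal P(G,\Delta,\kappa)$. Let $M$ be the adjacency matrix of $G$, and define the symmetric nonnegative matrices
$$
\Gamma=\sum_{n\ge1}\Big(\frac{M}{4\Delta}\Big)^n,\qquad\Lambda=\frac43\sum_{n\ge0}\Big(\frac\Gamma3\Big)^n .
$$
Entries between different components vanish. The maximal row sum with weights $2^{\mathrm{dist}(i,j)}$ is submultiplicative, and it is at most $1/2$ for $M/(4\Delta)$. Hence
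$$
\sum_j2^{\mathrm{dist}(i,j)}\Gamma_{ij}\le1,\qquad\sum_j2^{\mathrm{dist}(i,j)}\Lambda_{ij}\le2. \tag{5}
$$
In particular, $\Lambda$ has operator norm at most $2$.

The next lemma is a quantitative form of the fact that total positivity is preserved under marginalization (Karlin and Rinott, 1980).

**Lemma 3 (Margins).** Let $T\subset[d]$.

(i) $|\partial_j\log c_T|\le1/4$ for $j\in T$. Hence all univariate conditional densities lie in $[e^{-1/4},e^{1/4}]$.

(ii) $0\le\partial_i\partial_j\log c_T\le\Gamma_{ij}$ for distinct $i,j\in T$.

(iii) If $i,j\in T$ are joined by a path with $n$ edges and no interior vertex in $T$, then $\partial_i\partial_j\log c_T\ge16(\kappa/16)^n$.

*Proof.* We have $\partial_j\log c_T=\mathbb E[\partial_j\log c(U)\mid U_T]$. For $T=\{j\}$ this vanishes, because the margins are uniform. For fixed $u_j$, the function $\partial_j\log c$ has oscillation at most $1/4$. It is therefore bounded by $1/4$ in absolute value, and (i) follows.

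We prove (ii) and (iii) by downward induction on $T$. We strengthen the upper bound to $\Gamma^T_{ij}$, the sum of $(4\Delta)^{-\text{length}}$ over all walks from $i$ to $j$ with no interior vertex in $T$. For $T=[d]$ the assertions hold by Definition 5. For $k\in T\setminus\{i,j\}$,
$$
\partial_i\partial_j\log c_{T\setminus\{k\}}=\mathbb E[\partial_i\partial_j\log c_T]+\mathrm{Cov}(\partial_i\log c_T,\partial_j\log c_T),
$$
where the moments are taken over $U_k$ given $U_{T\setminus\{k\}}$.

If two functions of $U_k$ have slopes in $[l_1,m_1]$ and $[l_2,m_2]$, with $l_1,l_2\ge0$, their covariance lies between $l_1l_2\mathrm{Var}(U_k)$ and $m_1m_2\mathrm{Var}(U_k)$. This follows by writing the covariance with an independent copy of $U_k$. By (i), the conditional variance lies between $e^{-1/4}/12>1/16$ and $1$.

Nonnegativity is therefore preserved. The upper bound follows from $\Gamma^T_{ij}+\Gamma^T_{ik}\Gamma^T_{kj}\le\Gamma^{T\setminus\{k\}}_{ij}$. For (iii), use the first term if the path avoids $k$. Otherwise split the path at $k$ and use the covariance. ∎

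*Triangular maps.* Let $\Psi$ be either $\Psi^C$ for some split, with $T_j=\emptyset$ for $j\in S$, or the full Rosenblatt transform of $C$, with $T_j=[j-1]$. It is a $C^1$ diffeomorphism of the cube. Its diagonal derivatives are the conditional densities $f_j=c(u_j|u_{T_j})$. For $i\in T_j$,
$$
\partial_i\Psi_j=-f_j\,\omega_{ji},\qquad \omega_{ji}=f_j^{-1}\,\mathrm{Cov}\big(\mathbf 1_{\{U_j>u_j\}},\partial_i\log c_{T_j\cup\{j\}}\big),
$$
where the covariance is conditional on $u_{T_j}$. Put $\omega_{ji}=0$ for $i\notin T_j$.

Lemma 3 gives $0\le\omega_{ji}\le e^{1/4}\Gamma_{ij}/4\le\Gamma_{ij}/3$. Since the Jacobian matrix is $D\Psi=\mathrm{diag}(f)(I-\omega)$, the Neumann series yields the entrywise bounds
$$
|D\Psi|\le\Lambda,\qquad0\le D\Psi^{-1}\le\Lambda. \tag{6}
$$

If $u_j$ is the conditional median, then
$$
\mathrm{Cov}(\mathbf 1_{\{U_j>u_j\}},U_j)=\tfrac12\mathbb E|U_j-u_j|\ge e^{-1/4}/8 .
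$$
As $8e^{1/2}<16$, Lemma 3(iii) shows that at the median
$$
\omega_{ji}\ge(\kappa/16)^n \tag{7}
$$
whenever a path with $n$ edges joins $i\in T_j$ to $j$ and has no interior vertex in $T_j$.

*Concentration.* Let $h$ have Lipschitz constant $l_i$ in coordinate $i$. By (6) for the full Rosenblatt transform, $h(U)$ is, under $C$, a function of independent uniform variables with bounded differences $\Lambda l$. The bounded differences inequality (McDiarmid, 1989) gives
$$
\log\mathbb E_Ce^{t(h-\mathbb E_Ch)}\le t^2\|\Lambda l\|^2/8\le t^2\|l\|^2/2 .
$$
The entropy inequality $\mathbb E_Rg\le\mathrm{KL}(R\|C)+\log\mathbb E_Ce^g$, optimized over $t$, then yields
$$
|\mathbb E_Rh-\mathbb E_Ch|\le\|l\|\sqrt{2\,\mathrm{KL}(R\|C)} \tag{8}
$$
for every law $R$. If $h$ depends only on $u_S$, the same holds for laws of $U_S$, with $C_S$ in place of $C$.

**Lemma 4 (Test inequality).** Let $Q\in\mathcal S_d$, take a split as in Lemma 1, and put $Z=\Psi^C(U)$. Every $h$ with coordinatewise Lipschitz constants $l$ satisfies
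$$
\mathbb E_Ch(Z)-\sup_z\mathbb E_Ch(z_{A\cup B},U_S)\le6\|l\|\sqrt{D_{1/2}(C,Q)} .
$$

*Proof.* Write $K=D_{1/2}(C,Q)$, and let $R$ have density proportional to $\sqrt{cq}$. Then $\mathrm{KL}(R\|C)+\mathrm{KL}(R\|Q)=K$. Put $W=\Psi^Q(U)$. We make three comparisons.

First, (6) and (8), applied to $h\circ\Psi^C$, give
$$
\mathbb E_Ch(Z)\le\mathbb E_Rh(Z)+2\|l\|\sqrt{2K}.
$$

Second, Lemma 2(i), applied with $P=C$ and with $P=Q$, gives $\mathbb E_R\|Z-W\|^2\le2K$. Therefore
$$
\mathbb E_Rh(Z)\le\mathbb E_Rh(W)+\|l\|\sqrt{2K}.
$$

Third, let $R'$ be the conditional law of $U_S=W_S$ given $W_{A\cup B}$ under $R$. By Lemma 2(ii),
$$
\mathbb E_R\,\mathrm{KL}(R'\|C_S)=I_R(W_{A\cup B};U_S)+\mathrm{KL}(R_S\|C_S)\le K .
$$
Applying (8) conditionally, and then Jensen's inequality, we obtain
$$
\mathbb E_Rh(W)\le\sup_z\mathbb E_Ch(z_{A\cup B},U_S)+\|l\|\sqrt{2K}.
$$
The three error terms sum to $4\sqrt2\,\|l\|\sqrt K$. ∎

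Given a split, call $s\in S$ *$r$-active* if $G$ contains a path $s,i_1,\dots,i_n,j$, with $1\le n\le r$, such that $i_1,\dots,i_n$ lie in one of the sets $A,B$ and $j$ lies in the other.

**Lemma 5 (Local test functions).** For every $r\ge1$ there are $\eta>0$ and $r^*$, depending only on $r,\Delta,\kappa$, with the following property. For every split and every $r$-active $s$, there is a function $h_s$ that depends only on the coordinates within distance $r^*$ of $s$, is $5$-Lipschitz in each of them, and satisfies
$$
\mathbb E_Ch_s(Z)\ge2\eta,\qquad\sup_z\mathbb E_Ch_s(z_{A\cup B},U_S)\le\eta ,
$$
where $Z=\Psi^C(U)$.

*Proof.* Write $\Psi=\Psi^C$. Let $\mathcal N_k$ be the ball of radius $k$ around $s$ in $G$. It has at most $\nu_k=(\Delta+1)^k$ elements.

*Step 1: a centered log-density.* Under $C$, the density of $Z$ is $e^{\ell(z)}c_S(z_S)$, where
$$
\ell=\Phi\circ\Psi^{-1},\qquad\Phi=\log c-\log c_{S\cup A}-\log c_{S\cup B}+\log c_S .
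$$
Lemma 3, (5) and (6) give
$$
|\partial_i\Phi|\le1,\qquad|\partial_i\partial_j\Phi|\le2\Gamma_{ij}\ \ (i\ne j),\qquad|\partial_i\ell|\le2 .
$$

Let $z^t$ be $z$ with coordinate $s$ replaced by $t$. Let $\pi(t|z)$ be the conditional density of $U_s$ given $U_{S\setminus\{s\}}=z_{S\setminus\{s\}}$. Define
$$
g(z)=\int_0^1\big(\ell(z)-\ell(z^t)\big)\pi(t|z)\,dt .
$$
Then $|g|\le2$. Since $|\partial_i\log\pi|\le1/2$, we also have $|\partial_ig|\le5$. By construction, $\mathbb E_Cg(z_{A\cup B},U_S)=0$ for every $z$.

The conditional density of $Z_s$ given the other coordinates is proportional to $\pi(t|z)e^{g(z^t)}$. Hence $\mathbb E_C[g(Z)e^{-g(Z)}]=0$. As $x(1-e^{-x})\ge x^2/3$ for $|x|\le2$,
$$
\mathbb E_Cg(Z)=\mathbb E_C\big[g(Z)(1-e^{-g(Z)})\big]\ge\tfrac13\,\mathbb E_Cg(Z)^2. \tag{9}
$$

*Step 2: $g$ is not uniformly small.* By symmetry, assume that $i_1,\dots,i_n\in A$ and $j\in B$. Fix $z_S$, and take the alternating sum of $\ell$ over the four points with
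$$
z_A\in\{(\tfrac12,\dots,\tfrac12),(0,\dots,0)\},\qquad z_B\in\{(1,\dots,1),(0,\dots,0)\}.
$$
The $A$-coordinates of $\Psi^{-1}(z)$ depend only on $(z_A,z_S)$, and the $B$-coordinates only on $(z_B,z_S)$. A coordinate equal to $0$ or $1$ is left unchanged by $\Psi^{-1}$. All terms of $\Phi$ therefore cancel, except for the interactions between $A$ and $B$. The alternating sum equals
$$
O(z_S)=\sum_{\substack{ab\in E\\a\in A,\ b\in B}}\int_0^{u_a}\!\int_0^1\partial_1\partial_2\psi_{ab}(x,y)\,dy\,dx ,
$$
where $u_A$ is the $A$-part of the preimage for $z_A=(1/2,\dots,1/2)$. Each $u_a$ is a conditional median.

Put $\xi_i=\partial u_i/\partial z_s$. By (6), $\xi_i\ge0$. Moreover, $\xi_s=1$ and $\xi_a=\sum_{i\in T_a}\omega_{ai}\xi_i$ for $a\in A$.

Write $i_0=s$. For $1\le k\le n$, let $k'<k$ be the largest index with $i_{k'}\in T_{i_k}$. It exists because $s\in T_{i_k}$. The part of the path strictly between $i_{k'}$ and $i_k$ avoids $T_{i_k}$, so (7) gives $\xi_{i_k}\ge(\kappa/16)^{k-k'}\xi_{i_{k'}}$. By induction, $\xi_{i_n}\ge(\kappa/16)^r$.

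All terms of $\partial_sO$ are nonnegative, and the edge $i_nj$ contributes at least $\kappa(\kappa/16)^r$. The difference of $O$ between $z_s=1$ and $z_s=0$ is an alternating sum of eight values of $\ell$. It is unchanged if $\ell$ is replaced by $g$, because $\ell-g$ does not depend on $z_s$. Hence there is a point $z^*$ with
$$
|g(z^*)|\ge\gamma_0:=\kappa(\kappa/16)^r/8. \tag{10}
$$

*Step 3: $g$ is almost local.* We show that for every $\varepsilon>0$ there is a radius $k=k(\varepsilon,\Delta)$ such that
$$
|g(z)-g(\tilde z)|\le\varepsilon\quad\text{whenever }z=\tilde z\text{ on }\mathcal N_k. \tag{11}
$$
Let $k_1<k_2<k$ and $t\in[0,1]$. Let $u,u',\tilde u,\tilde u'$ be the preimages of $z,z^t,\tilde z,\tilde z^t$ under $\Psi$. Put
$$
\Theta(u,u')=\Phi(u)-\Phi\big(u'_{\mathcal N_{k_1}},u_{[d]\setminus\mathcal N_{k_1}}\big).
$$
By (5) and (6), $\sum_{i\notin\mathcal N_{k_1}}|u_i-u_i'|\le2^{1-k_1}$. Hence $\Theta(u,u')$ differs from $\ell(z)-\ell(z^t)$ by at most $2^{1-k_1}$. The same holds with tildes.

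For $i\in\mathcal N_{k_2}$, both $|u_i-\tilde u_i|$ and $|u_i'-\tilde u_i'|$ are at most $2^{1+k_2-k}$, and the partial derivatives of $\Theta$ are bounded by $2$. For $i\notin\mathcal N_{k_2}$, the function $\Theta$ does not depend on $u_i'$, and its derivative in $u_i$ is bounded by $2\sum_{j\in\mathcal N_{k_1}}\Gamma_{ij}$. By (5), these bounds sum to at most $2\nu_{k_1}2^{k_1-k_2}$.

Finally, Lemma 3(ii) and (5) bound the $t$-derivative of $\log\pi(t|z)-\log\pi(t|\tilde z)$ by $2^{-k}$. This difference vanishes somewhere, so it is itself bounded by $2^{-k}$. Altogether,
$$
|g(z)-g(\tilde z)|\le2^{2-k_1}+2\nu_{k_1}2^{k_1-k_2}+8\nu_{k_2}2^{k_2-k}+2^{2-k}.
$$
Choosing $k_1$, then $k_2$, then $k$ sufficiently large proves (11).

*Step 4: the test function.* Take $k=k(\gamma_0/4,\Delta)$ and $\varepsilon_0=\gamma_0/(20\nu_k)$. By (10), (11) and the Lipschitz bound, $|g(z)|\ge\gamma_0/2$ whenever $|z_i-z_i^*|\le\varepsilon_0$ for all $i\in\mathcal N_k$.

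The log-density of $Z$ has partial derivatives bounded by $3$, so its univariate conditional densities are at least $e^{-3}$. The event just described therefore has probability at least $(\varepsilon_0e^{-3})^{\nu_k}$. By (9),
$$
\mathbb E_Cg(Z)\ge3\eta,\qquad\text{where }\eta:=\gamma_0^2(\varepsilon_0e^{-3})^{\nu_k}/36 .
$$
Let $r^*=k(\eta,\Delta)$, and let $h_s(z)$ be the value of $g$ after all coordinates outside $\mathcal N_{r^*}$ have been set to zero. Then $|h_s-g|\le\eta$, and both assertions follow. ∎

### A.6 Proof of Theorem 2

Let $X$ be the vertex set of the expander. Apply Lemma 1 with $k=\lfloor\alpha n/10\rfloor\ge\alpha n/20$. Both $A\cap X$ and $B\cap X$ have at least $0.3n$ elements. The smaller of them has at least $0.3\alpha n$ outside neighbors in $X$, of which at most $0.1\alpha n$ lie in $S$. Thus at least $0.2\alpha n$ vertices of $X$ are endpoints of edges between $A$ and $B$.

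Consider the neighborhoods of $S\cap X$ of increasing radius in the expander. They grow by a factor of at least $1+\alpha$ until they contain more than $n/2$ vertices. From then on, their complements shrink by a factor of at least $1+\alpha$. So there is $r=r(\alpha)$ such that all but $0.1\alpha n$ vertices of $X$ are within distance $r$ of $S$.

At least $0.1\alpha n$ endpoints of edges between $A$ and $B$ are therefore within distance $r$ of $S$. For each of them, follow a shortest path from $S$ to this endpoint and then cross the edge. Stopping at the first change between $A$ and $B$ shows that the starting point is $r$-active. Each starting point arises from at most $(\Delta+1)^r$ endpoints. The set $S^*$ of $r$-active vertices thus satisfies
$$
|S^*|\ge\frac{\alpha n}{10(\Delta+1)^r}.
$$

Let $h=\sum_{s\in S^*}h_s$, with $h_s$ from Lemma 5, and put $\nu=(\Delta+1)^{r^*}$. The Lipschitz constants of $h$ satisfy $\max_il_i\le5\nu$ and $\sum_il_i\le5\nu|S^*|$. Hence $\|l\|\le5\nu\sqrt{|S^*|}$. Lemmas 4 and 5 now give
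$$
\eta|S^*|\le30\nu\sqrt{|S^*|\,D_{1/2}(C,Q)} .
$$
Therefore $D_{1/2}(C,Q)\ge\eta^2|S^*|/(900\nu^2)\ge\gamma n$, where $\gamma>0$ depends only on $\Delta,\kappa,\alpha$. ∎

### A.7 Proof of Theorem 3

Theorem 1 shows that (i) implies (ii). By Lemma 3(i), $\log c_d$ is $1/4$-Lipschitz in each coordinate, so (ii) implies (iii). By (1), (iii) implies (iv).

Suppose that $\mathrm{tw}(G_d)\ge\tau d$. By (G2) with $\alpha=\tau/4$, the graph $G_d$ contains an $\alpha$-expander with at least $\tau d/4$ vertices. For large $d$, Theorem 2 bounds $D_{1/2}(C_d,Q)$ from below by a positive multiple of $d$, uniformly in $Q\in\mathcal S_d$. Applied along a subsequence, this shows that (iv) implies (i). Together with (1), it also proves the final assertion. ∎

### A.8 Proof of Theorem 4

*The interactions.* Choose $k\ge3$ with $(4/5)^k\le\eta/24$. Draw $N=\lceil(24/\eta)^2d\rceil$ independent uniform $k$-subsets of $[d]$. By Hoeffding's inequality, a fixed set of at most $4d/5$ vertices contains more than $\eta N/12$ of them with probability at most $e^{-2d}$. A union bound handles all such sets simultaneously.

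Delete every repeated draw, and every draw containing a vertex that belongs to more than $\Delta_0$ draws. A given draw is deleted with probability at most $k^2N/(d\Delta_0)+N/\binom dk$. This is at most $1/8$ for a suitable $\Delta_0=\Delta_0(\eta)$ and large $d$. By Markov's inequality, at least half of the draws survive with probability at least $3/4$.

We obtain a family $\mathcal H$ of distinct $k$-sets with three properties:

- $d\le|\mathcal H|\le N$.
- Each vertex lies in at most $\Delta_0$ members.
- Each set of at most $4d/5$ vertices contains at most $\eta|\mathcal H|/6$ members.

Below, the constants in $O(\cdot)$ depend only on $\eta$.

*The copula.* We use a Riesz product. At each vertex $i$, number the members $e\ni i$ by distinct integers $n(i,e)\in[\Delta_0]$. For small $\varepsilon>0$, put
$$
\chi_e(u)=\prod_{i\in e}\sqrt2\cos\big(2\pi2^{n(i,e)}u_i\big),\qquad c(u)=\prod_{e\in\mathcal H}\big(1+\varepsilon\chi_e(u)\big).
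$$
A nonempty signed sum of distinct powers of two is nonzero. Consequently,
$$
\text{a product of distinct }\chi_e\text{ has integral zero over every variable that occurs in it.} \tag{12}
$$

Expanding the product gives $c_T=\prod_{e\subset T}(1+\varepsilon\chi_e)$. In particular, $c$ is a copula density, and it has property (i) with $\Delta=k\Delta_0$. All univariate conditional densities are $1+O(\varepsilon)$, which gives (ii). Since $c_e=1+\varepsilon\chi_e$,
$$
\mathbb E_C\log(1+\varepsilon\chi_e(U))=\tfrac12\varepsilon^2+O(\varepsilon^3),\qquad\mathrm{KL}(C\|C^\perp)=|\mathcal H|\big(\tfrac12\varepsilon^2+O(\varepsilon^3)\big). \tag{13}
$$

*The lower bound.* It suffices to consider $Q\in\mathcal S_d$ with $\mathrm{KL}(C\|Q)\le\mathrm{KL}(C\|C^\perp)$. Apply Lemma 1 with $X=[d]$ and $|S|=\lfloor d/3\rfloor$. Each of $A,S,B$ has at least $d/5$ elements. The family $\mathcal H^*$ of members that meet all three sets therefore satisfies $|\mathcal H^*|\ge(1-\eta/2)|\mathcal H|$.

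Let $W=\Psi^Q(U)$. All expectations below are under $C$. For every fixed $z_{A\cup B}$, (12) gives
$$
\int\prod_{e\in\mathcal H^*}\big(1+\varepsilon\chi_e(z_{A\cup B},u_S)\big)\,c_S(u_S)\,du_S=1 .
$$
Apply the entropy inequality conditionally on $W_{A\cup B}$, and then Lemma 2(ii). This yields
$$
\sum_{e\in\mathcal H^*}\mathbb E\log(1+\varepsilon\chi_e(W))\le I_C(W_{A\cup B};U_S)\le\mathrm{KL}(C\|Q). \tag{14}
$$

It remains to replace $W$ by $U$ in (14). The map $\Psi^{C^\perp}$ is the identity, so Lemma 2(i) gives
$$
\mathbb E\|W-U\|^2\le2\,\mathrm{KL}(C\|Q)+2\,\mathrm{KL}(C\|C^\perp)=O(\varepsilon^2d).
$$
With $\zeta_e=\sum_{i\in e}|W_i-U_i|$, it follows that $\sum_e\mathbb E\zeta_e^2=O(\varepsilon^2d)$ and $\sum_e\mathbb E\zeta_e=O(\varepsilon d)$.

For $e\in\mathcal H^*$, factor $\chi_e=\chi^A\chi^S\chi^B$ according to the split. Put $a=\chi^A(W)-\chi^A(U)$ and $b=\chi^B(W)-\chi^B(U)$. Both are $O(\zeta_e)$, and
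$$
\chi_e(W)-\chi_e(U)=\chi^S(U)\big(a\,\chi^B(U)+b\,\chi^A(U)+ab\big).
$$
The variable $a\chi^S(U)$ is a function of $U_{A\cup S}$. Moreover, $\mathbb E[\chi^B(U)\mid U_{A\cup S}]=O(\varepsilon)$, as one sees by first integrating one variable in $e\cap B$ against its conditional density $1+O(\varepsilon)$. The same argument applies with $A$ and $B$ interchanged. Therefore
$$
\mathbb E[\chi_e(W)-\chi_e(U)]=O(\varepsilon\,\mathbb E\zeta_e+\mathbb E\zeta_e^2).
$$

We also have
$$
\log(1+\varepsilon\chi_e(W))-\log(1+\varepsilon\chi_e(U))=\varepsilon\big(\chi_e(W)-\chi_e(U)\big)+O(\varepsilon^2\zeta_e).
$$
Replacing $W$ by $U$ thus changes the left side of (14) by $O(\varepsilon^3d)$. By (13),
$$
\mathrm{KL}(C\|Q)\ge\tfrac12\varepsilon^2|\mathcal H^*|-O(\varepsilon^3d)\ge\big(1-\eta/2-O(\varepsilon)\big)\mathrm{KL}(C\|C^\perp).
$$
Fixing $\varepsilon$ sufficiently small in terms of $\eta$ proves (iii), with $\gamma=\varepsilon^2/4$. ∎
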